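# A Short Proof of the Classification of Functional Closure Properties of Finite ℕ-weighted Automata

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dörfler and Ikenmeyer proved that the functional closure properties of finite $\mathbb N$-weighted automata are exactly the finite sums of finite products of univariate ultimately PORC functions. We give a self-contained proof that consists of four short lemmas. A single automaton construction yields all closure properties at once, and the converse needs only a growth bound and the Cayley–Hamilton theorem.

## 1 Finite ℕ-weighted automata and their closure properties

A nondeterministic finite automaton over an alphabet $\Sigma$ assigns to each word its number of accepting paths. The functions $\Sigma^\star\to\mathbb N$ obtained in this way form the class $\#\mathsf{FA}$ (Definition 2.1). They are also known as the $\mathbb N$-recognizable series.

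A function $\varphi:\mathbb N^m\to\mathbb N$ is a *functional closure property* of $\#\mathsf{FA}$ if
$$w\mapsto\varphi(f_1(w),\dots,f_m(w))$$
lies in $\#\mathsf{FA}$ whenever $f_1,\dots,f_m\in\#\mathsf{FA}$ share an alphabet. Addition and multiplication are the standard examples. Less obvious ones are $\max(n-1,0)$ and $\lfloor n/2\rfloor$. The function $2^n$ is not an example, because it turns $2^{|w|}$ into a function that grows too fast for any automaton.

Dörfler and Ikenmeyer [DI24] found all functional closure properties of $\#\mathsf{FA}$. This paper gives a short proof of their theorem.

### 1.1 Motivation

Functional closure properties were studied for $\#\mathsf P$ in [HVW95], and [IP22] connects them to the existence of combinatorial interpretations. The classifications for $\#\mathsf P$ involve oracles, while the one for $\#\mathsf{FA}$ is unconditional and has a simple statement.

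Its proof in [DI24], the only one we know of, passes through about twenty lemmas. One direction develops a framework for selecting computation paths by their lexicographic rank. It then treats subtraction, clamping, comparison, division and congruences one by one, and assembles them in a shifted binomial basis. The other direction describes the entries of the powers of an arbitrary matrix over $\mathbb N$, using a decomposition of walks, Bézout's lemma and Ehrhart theory. It then removes the exponential parts of this description.

Several special cases are older. Closure under division by a constant is Eilenberg's division theorem [Eil74, Ch. VI]. Closure under truncated subtraction of a constant is due to Schützenberger, see [SdS08] for a lexicographic proof. In closely related work, Lopez [Lop25] characterizes the commutative series of polynomial growth in $\#\mathsf{FA}$. He also splits the arguments into residue classes and shifts polynomials to make their coefficients non-negative. His arguments are letter counts, whereas here they are arbitrary functions in $\#\mathsf{FA}$.

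### 1.2 Our results

A function $\psi:\mathbb N\to\mathbb N$ is *ultimately PORC* (polynomial on residue classes) if there are a *quasiperiod* $q\ge1$, an *offset* $N$ and *constituents* $\psi_0,\dots,\psi_{q-1}\in\mathbb Q[x]$ such that $\psi(n)=\psi_{n\bmod q}(n)$ for all $n\ge N$. We reprove both classification theorems of [DI24]:

- **Theorem** (see Theorem 3.6). *The univariate functional closure properties of $\#\mathsf{FA}$ are the ultimately PORC functions. The same is true over a one-letter alphabet.*
- **Theorem** (see Theorem 3.7). *The $m$-variate functional closure properties of $\#\mathsf{FA}$ are the finite sums of finite products of univariate ultimately PORC functions.*

The criterion of [DI24] for polynomials follows as Corollary 3.9.

The proof rests on two observations.

1. Call a function *$p$-positive* if, on each residue class above the threshold $p$, it is a polynomial with coefficients in $\mathbb N$ in the quotients by $p$ (Definition 3.1). This property and the degree survive every $\mathbb N$-linear substitution. Hence finitely many monomials serve as the states of an automaton, and no individual operation needs its own construction.
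2. The matrix entries that contribute to a closure property are bounded by it. So exponential growth can be excluded *before* the matrix is analyzed, and what remains is a triangular matrix with diagonal entries $0$ and $1$.

We borrow the following ideas. Keeping the remainders of the state vector in a finite control is the classical idea behind the division theorem. Reading off an automaton from a finite stable family of functions is standard [BR11, Ch. 1]. Two closed walks at one state are the usual witness of exponential ambiguity [WS91]. The remainder with a threshold, the expansion into matrix entries, and the test inputs (letter counts and $2^{|w|}$) come from [DI24]. None of the results of these papers is used in our proofs.

## 2 Notation

We write $\mathbb N=\{0,1,2,\dots\}$, and $\mathbb 1_E$ for the indicator of a condition $E$. Vectors are rows unless we say otherwise.

**Definition 2.1.** A *finite $\mathbb N$-weighted automaton* (NFA) with $d$ states consists of a vector $a\in\mathbb N^d$, a matrix $A_\sigma\in\mathbb N^{d\times d}$ for each $\sigma\in\Sigma$, and a column $b\in\mathbb N^d$. It *computes*
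$$f(w)=aA_wb,\qquad\text{where } A_w=A_{w_1}\cdots A_{w_n}\text{ for } w=w_1\dots w_n.$$
The class $\#\mathsf{FA}$ consists of the functions computed by NFAs.

Multiplying out, $f(w)$ is the total weight of the $d^{|w|+1}$ state sequences for $w$, which is the definition used in [DI24]. In particular, every $f\in\#\mathsf{FA}$ has a constant $C$ with
$$f(w)\le C^{|w|+1}\quad\text{for all }w. \tag{1}$$

We need two examples.

- For $e,\ell\in\mathbb N$, the function $e+\ell\cdot2^{|w|}$ is computed by $a=(e,\ell)$, $A_\sigma=\operatorname{diag}(1,2)$ and $b=(1,1)^T$. The case $\ell=0$ gives the constants.
- The number of occurrences of a letter $\sigma$ is computed by $a=(1,0)$, $A_\sigma=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $b=(0,1)^T$, with the identity matrix for all other letters.

Given $p\ge1$, we write each $n\in\mathbb N$ as
$$n=\rho(n)+p\,\kappa(n),\qquad\text{where }\ \rho(n)=\begin{cases}n&\text{if }n<p,\\ p+(n\bmod p)&\text{if }n\ge p.\end{cases}$$
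Thus $0\le\rho(n)<2p$ and $\kappa(n)\in\mathbb N$, and $\kappa(n)>0$ implies $\rho(n)\ge p$. Adding $pk$ to a number $n\ge p$ leaves $\rho$ unchanged and increases $\kappa$ by $k$. We apply $\rho$ and $\kappa$ to vectors coordinatewise.

## 3 Functional closure properties

### 3.1 Univariate closure properties

The first three lemmas construct closure properties, and the fourth restricts them. All four are stated so that they also cover several variables in §3.2.

**Definition 3.1.** A function $F:\mathbb N^d\to\mathbb N$ is *$p$-positive of degree at most $D$* if there are polynomials $P_r\in\mathbb N[u_1,\dots,u_d]$ of total degree at most $D$, one for each $r\in\{0,\dots,2p-1\}^d$, such that
$$F(v)=P_{\rho(v)}(\kappa(v))\quad\text{for all }v\in\mathbb N^d.$$
It is *$p$-positive* if this holds for some $D$.

For example, $F(n)=\frac12(n-1)(n-2)$ is $2$-positive, since
$$F(0)=1,\qquad F(1)=0,\qquad F(2+2u)=2u^2+u,\qquad F(3+2u)=2u^2+3u+1.$$

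**Lemma 3.2 (Linear substitution).** *If $F:\mathbb N^k\to\mathbb N$ is $p$-positive of degree at most $D$ and $A\in\mathbb N^{d\times k}$, then $v\mapsto F(vA)$ is $p$-positive of degree at most $D$.*

*Proof.* Let $r=\rho(v)$ and $u=\kappa(v)$, so that $vA=rA+p\,uA$. We claim that
$$\rho(vA)=\rho(rA)\qquad\text{and}\qquad\kappa(vA)=\kappa(rA)+uA.$$
In a coordinate $j$ with $(uA)_j=0$ this is trivial. Otherwise $u_iA_{ij}>0$ for some $i$. Then $r_i\ge p$ and $A_{ij}\ge1$, so $(rA)_j\ge p$. Adding $p\,(uA)_j$ to this number leaves $\rho$ unchanged and increases $\kappa$ by $(uA)_j$, as claimed.

If the polynomials $P_\bullet$ describe $F$, it follows that
$$F(vA)=P_{\rho(rA)}\bigl(\kappa(rA)+uA\bigr).$$
For fixed $r$, the right-hand side is a polynomial in $u$ of degree at most $D$ with coefficients in $\mathbb N$. ∎

**Lemma 3.3 (The automaton).** *Every $p$-positive function $\varphi:\mathbb N^m\to\mathbb N$ is a functional closure property of $\#\mathsf{FA}$.*

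*Proof.* Let $\varphi$ have degree at most $D$, and let $f_1,\dots,f_m\in\#\mathsf{FA}$. Placing their automata side by side gives $a\in\mathbb N^d$, block diagonal matrices $A_\sigma$, and $B\in\mathbb N^{d\times m}$ with
$$(f_1(w),\dots,f_m(w))=aA_wB.$$
For $v\in\mathbb N^d$, let $G(v)$ be the vector with the finitely many entries
$$\mathbb 1_{\rho(v)=r}\cdot\kappa(v_1)^{\alpha_1}\cdots\kappa(v_d)^{\alpha_d},\qquad r\in\{0,\dots,2p-1\}^d,\quad\alpha\in\mathbb N^d,\quad\alpha_1+\dots+\alpha_d\le D.$$
By definition, the $\mathbb N$-linear combinations of the entries of $G$ are exactly the $p$-positive functions on $\mathbb N^d$ of degree at most $D$. By Lemma 3.2, these include $\varphi(vB)$ and every entry of $G(vA_\sigma)$. Hence there are matrices $\hat A_\sigma$ and a column $\hat b$, all over $\mathbb N$, such that
$$G(vA_\sigma)=G(v)\hat A_\sigma\qquad\text{and}\qquad\varphi(vB)=G(v)\,\hat b\qquad\text{for all }v\in\mathbb N^d.$$
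Applying the first identity letter by letter, we obtain
$$\varphi(f_1(w),\dots,f_m(w))=G(aA_w)\,\hat b=G(a)\,\hat A_w\,\hat b.$$
So the NFA given by $G(a)$, $(\hat A_\sigma)_\sigma$ and $\hat b$ computes $\varphi(f_1,\dots,f_m)$. ∎

**Lemma 3.4 (Taylor expansion).** *Any finitely many ultimately PORC functions are $p$-positive for a common $p$.*

*Proof.* Each constituent is non-negative at infinitely many natural numbers, so it is zero or has a positive leading coefficient. The same then holds for its derivatives. Choose $p\ge 1$ to be a common multiple of all quasiperiods and of the denominators of all coefficients of the constituents. Take it so large that it exceeds all offsets, and that all constituents and all their derivatives are non-negative on $[p,\infty)$.

Let $\psi$ be one of the functions. For $r<p$ let $P_r$ be the constant $\psi(r)$. For $p\le r<2p$ let $Q$ be the constituent of $\psi$ for the residue class of $r$, and put
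$$P_r(u)=Q(r+pu)=\psi(r)+\sum_{k\ge1}\frac{p^k\,Q^{(k)}(r)}{k!}\,u^k.$$
The coefficients are non-negative by the choice of $p$. They are integers, because $\psi(r)\in\mathbb N$ and because $pQ\in\mathbb Z[x]$ gives $p\,Q^{(k)}(r)/k!\in\mathbb Z$. By construction, $\psi(n)=P_{\rho(n)}(\kappa(n))$ for all $n$. ∎

We turn to the converse. Call $\psi:\mathbb N\to\mathbb N$ a *unary closure property* if $\psi\circ f\in\#\mathsf{FA}$ for every $f\in\#\mathsf{FA}$ over the alphabet $\{1\}$.

**Lemma 3.5 (Bounded matrix entries).** *Let $A\in\mathbb N^{d\times d}$ and $h(n)=(A^n)_{st}$. If there is a unary closure property $\psi$ with $h(n)\le\psi(n)$ for all $n$, then $h$ is ultimately PORC.*

*Proof.* We may assume $h\ne0$. In the directed multigraph with adjacency matrix $A$, the number $h(n)$ counts the walks of length $n$ from $s$ to $t$. Deleting the vertices that lie on no walk from $s$ to $t$ does not change $h$, so we assume that there are none.

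First, *all diagonal entries of all powers of $A$ are at most $1$.* Suppose that $(A^\ell)_{jj}\ge2$, and take a walk from $s$ to $t$ through $j$, say of length $e$. Inserting $n$ closed walks of length $\ell$ at $j$ shows that $h(e+\ell n)\ge2^n$. The function $f(1^k)=e+\ell\cdot2^k$ lies in $\#\mathsf{FA}$, but $\psi(f(1^k))\ge2^{2^k}$. This contradicts (1).

Second, put $q=d!$ and $T=A^q$. Then *every cycle in the graph of $T$ is a loop.* Suppose that $j$ lies on a cycle of length $\ell\ge2$ in this graph. Then $j$ also lies on a cycle in the graph of $A$. The length of that cycle is at most $d$ and so divides $q$, which gives $T_{jj}\ge1$. The cycle of length $\ell$ and the $\ell$-fold loop at $j$ now give $(T^\ell)_{jj}\ge2$, which we have excluded.

After reordering the vertices, $T$ is therefore triangular with diagonal entries in $\{0,1\}$. The Cayley–Hamilton theorem gives $T^d(T-I)^d=0$. For $0\le r<q$ and $k\in\mathbb N$, the binomial theorem yields
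$$A^{r+q(d+k)}=A^rT^d\bigl(I+(T-I)\bigr)^k=\sum_{i=0}^{d-1}\binom ki\,A^rT^d(T-I)^i.$$
The entries on the right are polynomials in $k$ with rational coefficients. So $h$ is ultimately PORC with quasiperiod $q$ and offset $qd$. ∎

**Theorem 3.6 (Univariate classification [DI24]).** *For $\varphi:\mathbb N\to\mathbb N$ the following are equivalent: $\varphi$ is a functional closure property of $\#\mathsf{FA}$; $\varphi$ is a unary closure property; $\varphi$ is ultimately PORC.*

*Proof.* The third condition implies the first by Lemmas 3.4 and 3.3, and the first trivially implies the second. Applying a unary closure property $\varphi$ to $1^n\mapsto n$ gives an NFA with
$$\varphi(n)=aA^nb=\sum_{s,t}a_sb_t\,(A^n)_{st}.$$
Each entry $(A^n)_{st}$ with $a_sb_t\ne0$ is at most $\varphi(n)$, so it is ultimately PORC by Lemma 3.5. Passing to a common quasiperiod and offset shows that $\varphi$ is ultimately PORC. ∎

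### 3.2 Multivariate closure properties

The same four lemmas give the general theorem, with $p$-positivity as an additional equivalent condition.

**Theorem 3.7 (Multivariate classification).** *For $\varphi:\mathbb N^m\to\mathbb N$ the following are equivalent.*

- (a) *$\varphi$ is a functional closure property of $\#\mathsf{FA}$.*
- (b) *$\varphi$ is a finite sum of finite products of ultimately PORC functions, each applied to one of the variables.*
- (c) *$\varphi$ is $p$-positive for some $p\ge1$.*

The equivalence of (a) and (b) is the main theorem of [DI24].

*Proof.* (b)⇒(c). By Lemma 3.4 all factors are $p$-positive for a common $p$, also when read as functions on $\mathbb N^m$. Sums and products of $p$-positive functions are $p$-positive: for each $r$, add or multiply the polynomials $P_r$.

(c)⇒(a). This is Lemma 3.3.

(a)⇒(b). Let $f_i$ count the letter $\sigma_i$ in words over $\{\sigma_1,\dots,\sigma_m\}$. Evaluating an NFA for $\varphi(f_1,\dots,f_m)$ on $\sigma_1^{n_1}\cdots\sigma_m^{n_m}$ gives
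$$\varphi(n_1,\dots,n_m)=aA_{\sigma_1}^{n_1}\cdots A_{\sigma_m}^{n_m}b=\sum_{s_0,\dots,s_m}a_{s_0}b_{s_m}\prod_{i=1}^m\bigl(A_{\sigma_i}^{n_i}\bigr)_{s_{i-1}s_i}.$$
Discard the summands that vanish identically. Fix a remaining summand, a point $c\in\mathbb N^m$ where it is non-zero, and an index $i$. At $c$, each factor of this summand is at least $1$. All other summands are non-negative everywhere. Hence, for all $n$,
$$\bigl(A_{\sigma_i}^{n}\bigr)_{s_{i-1}s_i}\le\varphi(c_1,\dots,c_{i-1},n,c_{i+1},\dots,c_m).$$
The right-hand side is a unary closure property, because constants lie in $\#\mathsf{FA}$. By Lemma 3.5, the left-hand side is ultimately PORC. So is the constant $a_{s_0}b_{s_m}$, and therefore the sum has the form (b). ∎

**Remark 3.8.** The theorem also holds over any fixed alphabet with two distinct letters $0$ and $1$. In the proof of (a)⇒(b), replace $\sigma_i$ by the word $01^i0$, and let $f_i$ count the occurrences of this word as a factor. An NFA computes $f_i$ by guessing one occurrence.

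This completes the classification. We finish by deriving the criterion for polynomials from condition (c).

A non-zero term of a polynomial is *dominating* if its exponent vector is coordinatewise maximal among those of the non-zero terms. The dominating exponents and the signs of their coefficients are the same in the monomial basis, in the binomial basis $\prod_i\binom{x_i}{\alpha_i}$ used in [DI24], and in each shifted basis $\prod_i(x_i-p)^{\alpha_i}$. Indeed, the base changes are triangular for the coordinatewise order and have positive diagonal.

**Corollary 3.9 (Polynomials [DI24]).** *Let $\varphi\in\mathbb Q[x_1,\dots,x_m]$ map $\mathbb N^m$ to $\mathbb N$. Then $\varphi$ is a functional closure property of $\#\mathsf{FA}$ if and only if all dominating coefficients are positive in $\varphi$ and in every polynomial obtained from it by setting some variables to natural numbers.*

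*Proof.* Let $\varphi$ be a closure property. By (c), the polynomial $\varphi(p+pu_1,\dots,p+pu_m)$ agrees on $\mathbb N^m$ with a polynomial in $\mathbb N[u_1,\dots,u_m]$, so the two are equal. Thus $\varphi$ has non-negative coefficients in a shifted basis, and its dominating coefficients are positive. The same applies after setting variables to constants, since the result is again a closure property.

For the converse we use induction on $m$, where $m=0$ is trivial. The dominating terms of a partial derivative of $\varphi$, of any order, come from dominating terms of $\varphi$. So they are positive, and they outgrow the other terms as $\min_i x_i\to\infty$. Hence there is an $N$ such that all these derivatives are non-negative when $x_1,\dots,x_m\ge N$.

Let $p>N$ be a multiple of the denominators of $\varphi$. As in Lemma 3.4, $\varphi(r+pu)$ has coefficients in $\mathbb N$ whenever all $r_i\ge N$. Taking $P_r=0$ for the other $r$ shows that the first summand in
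$$\varphi=\mathbb 1_{x_1,\dots,x_m\ge N}\cdot\varphi\;+\;\sum_{i=1}^m\sum_{c=0}^{N-1}\mathbb 1_{x_1,\dots,x_{i-1}\ge N}\cdot\mathbb 1_{x_i=c}\cdot\varphi|_{x_i=c}$$
is $p$-positive. By Theorem 3.7 and the induction hypothesis, every summand has the form (b), and so does $\varphi$. ∎

## 4 Conclusion

The functional closure properties of $\#\mathsf{FA}$ are the $p$-positive functions, and one construction realizes them all. If $\varphi$ is $p$-positive of degree at most $D$ and the input automata have $d$ states in total, then Lemma 3.3 gives an automaton with $(2p)^d\binom{d+D}{D}$ states. We have not treated the promise setting of [DI24, §4]. It would be interesting to know whether $p$-positivity helps with the promise sets left open there.
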